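\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Soneone}{\mathcal{S}^{1,1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dist}{dist}

\title[Quasi-Polynomial Stability from $4n-4$ Magnitudes]
{Reconstruction of Complex Signals from $4n-4$ Magnitudes:
Quasi-Polynomial Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
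We study how stably a vector in $\C^n$ can be recovered from the magnitudes of
its frame coefficients when the frame has the critical size $4n-4$. A theorem
of Balan shows that every injective frame has a positive lower Lipschitz bound,
but does not estimate it. For every $n\geq2$ we construct a Parseval frame of
$4n-4$ vectors whose lower Lipschitz bound is at least $\exp(-C\log^3 n)$. The
same holds with $4n-5$ vectors unless $n-1$ is a power of two. In particular,
the exponential instability that Balan and Wang conjectured for real frames of
critical size has no counterpart in the complex case.
\end{abstract}

\maketitle

{\bf AMS (MOS) Subject Classification Numbers}: 42C15, 15A29, 14P10, 94A12

\medskip

{\bf Key words:} Frame, phase retrieval, Lipschitz bound, low redundancy,
semialgebraic set

\section{Introduction}

The subject of this paper is the recovery of a vector $x\in\C^n$, up to a
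global phase, from the numbers $|\ip{x}{f_j}|^2$, $1\leq j\leq m$, where
$\{f_1,\ldots,f_m\}$ is a frame. Balan \cite{Bal16} proved that uniqueness of
recovery is equivalent to the positivity of a single constant $a_0$. This
constant controls both the Lipschitz bound of the inverse map and the
Cramer-Rao bound. Its positivity comes from a compactness argument. We ask how
large $a_0$ can be when $m$ is about as small as uniqueness permits.

Uniqueness is fairly well understood. Generic frames of $4n-2$ vectors are
injective \cite{BCE06}, and Bodmann and Hammen \cite{BH15} gave injective frames
of $4n-4$ vectors. Conca, Edidin, Hering and Vinzant \cite{CEHV15} showed that
generic frames of $4n-4$ vectors are injective, and that no smaller frame is
injective when $n-1$ is a power of two. In every dimension at least
$4n-O(\log n)$ vectors are needed \cite{HMW13}. Injective frames of $4n-5$
vectors were found by Vinzant \cite{Vin15} for $n=4$ and by Kim \cite{Kim26} for
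$n=6$.

Quantitative stability has required more redundancy. Gaussian frames are stable
when $m\geq Cn$ with a large constant $C$ \cite{CL14}, and the polarization
frames of \cite{ABFM14} also have redundancy well above four. The closest
earlier work is that of Bodmann and Hammen \cite{BH17}, who pointed out the lack
of quantitative estimates at $m=4n-4$. They obtained explicit error bounds for
$m=6n-3$, with constants that grow at least exponentially in $n$. In the real
case, Balan and Wang \cite{BW15} conjectured that every frame of the critical
size $2n-1$ is exponentially unstable; see also \cite{Ban26}. Exponential
instability of real Gaussian frames of that size was proved by Shmalo
\cite{Shm26} and sharpened by H\"aggblom \cite{Hag26}.

We show that complex frames of critical size can do much better. There are
Parseval frames of $4n-4$ vectors with $a_0\geq\exp(-C\log^3n)$. To our
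knowledge, no subexponential bound was previously available at this size. A
polynomial loss cannot be avoided (Proposition \ref{p:lower}). We have not been
able to decide whether the optimal loss is polynomial.

The frame vectors are indexed by the nodes of a few binary trees. At an internal
node, the two subtrees measure nearly the same subspace, and one further vector
compares their phases. Comparing phases by interference is a familiar device
\cite{ABFM14,BH17}. Here each comparison uses one vector where polarization uses
at least two, and the near coincidence of the subspaces takes the place of the
missing measurement. Dyadic recursions also occur in Milgram's construction of
nonsingular bilinear maps \cite{Mil67}, although we use nothing from that work.
Our analysis combines a dimension count, as in \cite{BCE06,CEHV15}, with an
estimate for neighborhoods of semialgebraic sets in the style of Vitushkin
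\cite{YC04,FY13}.

Section \ref{sec2} fixes the notation and recalls the results we need. Section
\ref{sec3} states and proves the main theorem. Section \ref{sec4} derives
performance bounds for reconstruction and a lower bound for the condition
number. Section \ref{sec5} describes what remains open.

\section{Background\label{sec2}}

\subsection{Problem Definition and Notations}

Throughout, $n\geq2$. For a matrix, $\norm{\cdot}$ is the operator norm and
$\norm{\cdot}_1$ is the nuclear norm. We write $\Soneone$ for the cone of
Hermitian matrices, of any given size, that have the form $xx^*-yy^*$. It is
preserved by $T\mapsto LTL^*$. The $n\times n$ matrices of rank two in
$\Soneone$ form a manifold of real dimension $4n-4$ \cite[Section 3.1]{Bal16}.

A frame $\{f_1,\ldots,f_m\}$ for $\C^n$ defines the maps
\[
\Ac(T)=(f_j^*Tf_j)_{j=1}^m,\qquad
\alpha(x)=\Ac(xx^*)=(|\ip{x}{f_j}|^2)_{j=1}^m .
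\]
The frame is {\em injective} if $\alpha(x)$ determines $xx^*$, and
{\em Parseval} if $\sum_jf_jf_j^*=I$. We let $A_0$ and $B_0$ be the best
constants in
\begin{equation}\label{eq:lip}
A_0\norm{xx^*-yy^*}_1\leq\norm{\alpha(x)-\alpha(y)}
\leq B_0\norm{xx^*-yy^*}_1 ,
\end{equation}
and we put $a_0=A_0^2$. Set $d(x,y)=\min_{|\omega|=1}\norm{x-\omega y}$. The
formula
$\norm{xx^*-yy^*}_1^2=(\norm{x}^2+\norm{y}^2)^2-4|\ip{x}{y}|^2$
from \cite[Section 3.1]{Bal16} factors as
\begin{equation}\label{eq:nuc}
\norm{xx^*-yy^*}_1=d(x,y)\sqrt{\norm{x}^2+\norm{y}^2+2|\ip{x}{y}|}.
\end{equation}
In particular,
\begin{equation}\label{eq:dist}
d(x,y)^2\leq\norm{xx^*-yy^*}_1\leq2\norm{xx^*-yy^*}.
\end{equation}

The letter $C$ denotes a positive absolute constant that may change from line to
line. We write $u\lesssim v$ when $u\leq n^Cv$, so this notation hides factors
that are {\em polynomial in $n$}.

\subsection{Existing Results}

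Our starting point is the following theorem.

\begin{thm}[{\cite[Theorems 3.1 and 4.1]{Bal16}}]\label{t:balan}
A frame is injective if and only if $a_0>0$. Moreover, $a_0$ is the largest
constant such that, for all $u,v\in\C^n$,
\[
\sum_{j=1}^m\big(\operatorname{Re}\ip{u}{f_j}\ip{f_j}{v}\big)^2\geq
a_0\left[\norm{u}^2\norm{v}^2-(\operatorname{Im}\ip{u}{v})^2\right].
\]
\end{thm}

We use the standard properties of the dimension of semialgebraic sets
\cite{BCR98}: semialgebraic maps do not increase dimension, and the dimension of
a set is at most that of its projection plus the largest dimension of a fiber.
We also need one quantitative result.

\begin{thm}[\cite{BPR05}]\label{t:bpr}
Let $s,d,v\geq1$, and consider $s$ real polynomials of degree at most $d$ on
$\R^v$. Partition $\R^v$ according to the signs $(+,0,-)$ of these polynomials.
The total number of connected components of the parts is at most
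\[
\sum_{j=0}^v\binom{s}{j}4^jd(2d-1)^{v-1}\leq(10sd)^v .
\]
\end{thm}

\section{New Analysis Results\label{sec3}}

The main result makes Theorem \ref{t:balan} quantitative at the critical frame
size.

\begin{thm}\label{t:main}
There is an absolute constant $C$ with the following property. Let $n\geq2$, and
assume that
\begin{enumerate}
\item $m=4n-4$, or
\item $m=4n-5$ and $n-1$ is not a power of two.
\end{enumerate}
Then $\C^n$ has a Parseval frame of $m$ vectors such that, for all
$x,y\in\C^n$,
\begin{equation}\label{eq:main}
e^{-C\log^3n}\,\norm{xx^*-yy^*}_1\leq\norm{\alpha(x)-\alpha(y)}
\leq\norm{xx^*-yy^*}_1 .
\end{equation}
In particular, Theorem \ref{t:balan} holds for this frame with
$a_0\geq e^{-2C\log^3n}$.
\end{thm}

The proof is completed in subsection \ref{sub:proof}.

\begin{remark}
When $n-1$ is a power of two (including $n=2$), no frame with fewer than $4n-4$
vectors is injective \cite{CEHV15}. In these dimensions the number of vectors in
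(1) is minimal, and the restriction in (2) cannot be removed.
\end{remark}

\begin{remark}
The frame has to be designed. The constant $a_0$ depends continuously on the
frame, so it is arbitrarily small for injective frames close to a noninjective
one. Our frame is given by an explicit formula in Gaussian parameters, and it
satisfies \eqref{eq:main} with probability at least $1-1/n$.
\end{remark}

The argument has two parts. First we show that if $\Ac$ nearly annihilates some
$T\in\Soneone$, then the parameters lie close to one of finitely many
semialgebraic sets $\Sigma_\Pc$. Then we show that each of these sets has
codimension at least some $c\geq1$, while its complexity is only
$n^{Cc\log n}$.

\subsection{Construction of the frame}

Fix $n$ and $m$ as in Theorem \ref{t:main}.

\begin{lemma}\label{l:sizes}
There are powers of two $d_1\geq\cdots\geq d_r\geq1$, with $d_1=2^k$, such that
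\[
m=\sum_{j=1}^r(2d_j-1),\qquad n\leq d_1\leq2n,\qquad r\leq k+2,\qquad
\sum_{j=1}^r\lceil d_j/2\rceil\geq n .
\]
\end{lemma}

\noindent{\bf Proof of Lemma \ref{l:sizes}}

Starting from $m$, repeatedly subtract the largest possible number $2d-1$ with
$d$ a power of two. The remainder is at most $2d-1$. Hence the $d_j$ decrease
strictly, except that the last two may be equal, and $r\leq k+2$. From
$2d_1-1\leq m\leq4d_1-2$ we get $n\leq d_1\leq2n$. Finally,
$\sum_jd_j/2=(m+r)/4$. This exceeds $n-1$ unless $m=4n-5$ and $r=1$. In that
case $d_1=2(n-1)$, which is excluded. \hfill$\Box$

\medskip

Take $r$ complete binary trees, the $j$-th one having $d_j$ leaves. Together
they have exactly $m$ nodes. For a node $\nu$, let $d_\nu$ be the number of
leaves of its subtree, so that the subtree has $2d_\nu-1$ nodes. The children of
an internal node $\nu$ are denoted by $\nu+$ and $\nu-$. We add a vertex $o$,
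not counted as a node, whose children are the $r$ roots, and we put $d_o=n$.
Depth is measured from $o$. Thus internal nodes have depth at most $k$, and
leaves have depth at most $k+1$.

For a node $\nu$, let $\Pi_\nu$ be the orthogonal projection of $\C^{d_\nu}$
onto its first $\lceil d_\nu/2\rceil$ coordinates. Put $\Pi_o=I$ and
$\Pi_\nu^\perp=I-\Pi_\nu$. For each node $\nu$ with parent $\mu$ we define a
fixed matrix $P_\nu:\C^{d_\mu}\to\C^{d_\nu}$ as follows.
\begin{itemize}
\item If $\nu$ is the $j$-th root, then
$P_\nu x=(x_{s+1},\ldots,x_{s+d_j})$. Here $s=\sum_{l<j}\lceil d_l/2\rceil$, and
$x_l=0$ for $l>n$.
\item If $\mu$ is an internal node, split $\C^{d_\mu}$ into two halves and set
\[
P_{\mu+}(\xi,\zeta)=\xi+\zeta,\qquad P_{\mu-}(\xi,\zeta)=U(\xi-\zeta),
\]
where $U$ reverses the order of the coordinates.
\end{itemize}
Then $\norm{P_\nu}\leq\sqrt2$, and the matrix of the first root is an isometry
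because $d_1\geq n$. Whenever $\mu$ is $o$ or an internal node,
\begin{equation}\label{eq:cover}
\sum_{\nu\text{ child of }\mu}\norm{\Pi_\nu P_\nu\xi}^2\geq\norm{\xi}^2
\qquad\text{for all }\xi\in\ran\Pi_\mu .
\end{equation}
For $\mu=o$ this follows from the last inequality of Lemma \ref{l:sizes}. For an
internal node it follows from the choice of $U$.

The free parameters are a matrix $X_\nu\in\C^{d_\nu\times d_\mu}$ for each node,
and rows $e_\nu\in\C^{1\times d_\nu/2}$ and $g_\nu\in\C^{1\times d_\nu}$ for
each internal node. We collect their real and imaginary parts in a vector
$p\in\R^N$. Note that $N\leq2m(4n^2+3n)\leq44n^3$. Given $0<t<1$, define
\begin{gather*}
G_\nu=P_\nu+t^2X_\nu,\qquad D_\nu=\Pi_\nu+t^{15}\Pi_\nu^\perp,\\
L_o=I,\qquad L_\nu=D_\nu G_\nu L_\mu\quad(\mu\text{ the parent of }\nu).
\end{gather*}
Put $h_\nu=1$ if $\nu$ is a leaf, and $h_\nu=(e_\nu,\,ie_\nu)+t^2g_\nu$ if $\nu$
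is internal. The $m$ frame vectors are given by
\begin{equation}\label{eq:frame}
f_\nu^*=h_\nu L_\nu .
\end{equation}
They will be normalized to a Parseval frame at the end. For $T\in\Soneone$ we
write $T_\nu=L_\nu TL_\nu^*$, so that $\Ac(T)_\nu=h_\nu T_\nu h_\nu^*$.

From now on $t\leq n^{-C_0}$, where $C_0$ is an absolute constant large enough
for the finitely many estimates below. The constants hidden in $\lesssim$ do not
depend on $C_0$, on $t$, or on the node. We write $O(t^j)$ for a quantity whose
norm is $\lesssim t^j$. Since $2^{k+1}\leq4n$, the condition $\norm{p}\leq14n^2$
implies
\begin{equation}\label{eq:bounds}
G_\nu=P_\nu+O(t^2),\qquad\norm{G_\nu}\leq2,\qquad\norm{L_\nu}\leq4n,\qquad
\norm{f_\nu}\lesssim1 .
\end{equation}

\subsection{Analysis of approximate solutions\label{sub:approx}}

We begin with an inequality for $\Soneone$.

\begin{lemma}\label{l:row}
Let $w=[x\ y]$ be a matrix with two columns, let $S=xx^*-yy^*$, and let $\Pi$ be
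an orthogonal projection. Then
\[
\norm{\Pi w}^2\norm{S}\leq6\norm{w}^2\norm{\Pi S}.
\]
\end{lemma}

\noindent{\bf Proof of Lemma \ref{l:row}}

We may assume $\Pi\neq0$. Choose a unit vector $\phi\in\ran\Pi$ with
$\norm{\phi^*w}=\norm{\Pi w}$, and put $\sigma=x^*\phi$ and $\tau=y^*\phi$. By
symmetry we may assume $|\sigma|\geq|\tau|$, so that
$\norm{\Pi w}^2\leq2|\sigma|^2$. Both $S\phi=\sigma x-\tau y$ and
$\phi^*S\phi=|\sigma|^2-|\tau|^2$ have norm at most $\norm{\Pi S}$. The identity
\[
|\sigma|^2S=(\sigma x)(\sigma x)^*-(\tau y)(\tau y)^*-(|\sigma|^2-|\tau|^2)yy^*
\]
then gives $|\sigma|^2\norm{S}\leq3\norm{w}^2\norm{\Pi S}$. \hfill$\Box$

\medskip

In the rest of this subsection we assume that $\norm{p}\leq14n^2$ and that there
is $T\in\Soneone$ with
\begin{equation}\label{eq:approx}
\norm{T}=1,\qquad\max_\nu|\Ac(T)_\nu|\leq t^{28k+6}.
\end{equation}
When $T_\nu\neq0$, the spectral theorem lets us write
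\[
T_\nu=\pm\norm{T_\nu}\,(x_\nu x_\nu^*-y_\nu y_\nu^*),\qquad
x_\nu\perp y_\nu,\qquad1=\norm{x_\nu}\geq\norm{y_\nu}.
\]
We put $z_\nu=[x_\nu\ y_\nu]$.

We now label some of the nodes, from the top down. The vertex $o$ is
{\em active}. A child $\nu$ of an active vertex $\mu$ is
\begin{itemize}
\item {\em silent} if $\norm{G_\nu T_\mu G_\nu^*}\leq t^6\norm{T_\mu}$;
\item {\em collapsed} if it is not silent and
$\norm{\Pi_\nu G_\nu z_\mu}\leq t^3$;
\item {\em active} otherwise.
\end{itemize}
Since $D_\nu$ is invertible, $T_\nu\neq0$ at active vertices, so the labels are
well defined. Nodes below a silent or collapsed node receive no label. An active
internal node with two silent children is called a {\em cherry}.

\begin{lemma}\label{l:active}
Every labelled leaf is silent, and the first root is not silent. If $\nu$ is an
active vertex of depth $\ell$, then
\begin{equation}\label{eq:active}
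\norm{T_\nu}\geq t^{28\ell},\qquad
\norm{\Pi_\nu^\perp T_\nu\Pi_\nu^\perp}\leq t^2\norm{T_\nu},\qquad
\norm{y_\nu}\gtrsim1 .
\end{equation}
In particular, $T_\nu$ has rank two and
\begin{equation}\label{eq:rel}
\max_\lambda|\Ac(T)_\lambda|\leq t^6\norm{T_\nu}.
\end{equation}
\end{lemma}

\noindent{\bf Proof of Lemma \ref{l:active}}

For the first root, $G_\nu$ is within $O(t^2)$ of an isometry, so this root is
not silent.

We prove by induction on the depth that active vertices are not leaves and
satisfy the first two inequalities of \eqref{eq:active}. This is clear for $o$.
Assume it for an active vertex $\mu$. Its depth is at most $k$, so
\eqref{eq:approx} gives \eqref{eq:rel} for $\mu$. Let $\nu$ be a child of $\mu$.
If $\nu$ is a leaf, then $G_\nu T_\mu G_\nu^*=\Ac(T)_\nu$, and $\nu$ is silent.
If $\nu$ is active, apply Lemma \ref{l:row} with $w=G_\nu z_\mu$ and
$S=\pm G_\nu T_\mu G_\nu^*/\norm{T_\mu}$. We have $\norm{w}\leq2$,
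$\norm{\Pi_\nu w}>t^3$ and $\norm{S}>t^6$, so
$\norm{\Pi_\nu S}\geq t^{12}/24$. Since
$T_\nu=\pm\norm{T_\mu}D_\nu SD_\nu$ and $\norm{S}\leq4$,
\begin{gather*}
\norm{T_\nu}\geq\norm{T_\mu}\,\norm{\Pi_\nu SD_\nu}
\geq\frac{t^{27}}{24}\norm{T_\mu}\geq t^{28}\norm{T_\mu},\\
\norm{\Pi_\nu^\perp T_\nu\Pi_\nu^\perp}\leq4t^{30}\norm{T_\mu}
\leq96t^3\norm{T_\nu}\leq t^2\norm{T_\nu}.
\end{gather*}
This completes the induction.

It remains to bound $\norm{y_\nu}$ from below. Let $M_\nu$ be the matrix with
one row for each leaf below $\nu$, that row being the product of the factors
$D_\lambda G_\lambda$ along the path from $\nu$ (excluded) to the leaf. For a
leaf we set $M_\nu=1$. The diagonal entries of $M_\nu T_\nu M_\nu^*$ are the
measurements at these leaves. Define $M_\nu^0$ in the same way, with
$\Pi_\lambda P_\lambda$ in place of $D_\lambda G_\lambda$. Each row is a product
of at most $k+1$ factors of norm at most $2$, and
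$D_\lambda G_\lambda=\Pi_\lambda P_\lambda+O(t^2)$. Hence
\[
\norm{M_\nu^0}\lesssim1,\qquad M_\nu=M_\nu^0+O(t^2).
\]
By \eqref{eq:cover} and induction from the leaves upward,
\[
\norm{M_\nu^0\xi}\geq\norm{\xi}\qquad\text{for all }\xi\in\ran\Pi_\nu .
\]

Let $\nu$ be active. Taking the trace of $M_\nu T_\nu M_\nu^*$ and using
\eqref{eq:rel}, we get
$\norm{M_\nu x_\nu}^2\leq\norm{M_\nu y_\nu}^2+mt^6$. Therefore
$\norm{M_\nu^0x_\nu}\lesssim\norm{y_\nu}+t$. The second inequality of
\eqref{eq:active} gives $\norm{\Pi_\nu^\perp x_\nu}\leq\norm{y_\nu}+t$.
Consequently
\[
\norm{\Pi_\nu x_\nu}\leq\norm{M_\nu^0\Pi_\nu x_\nu}
\leq\norm{M_\nu^0x_\nu}+\norm{M_\nu^0}\,\norm{\Pi_\nu^\perp x_\nu}
\lesssim\norm{y_\nu}+t .
\]
Thus $1=\norm{x_\nu}\lesssim\norm{y_\nu}+t$. As $t$ is small,
$\norm{y_\nu}\gtrsim1$. \hfill$\Box$

\medskip

The next lemma is the reason for the form of $h_\nu$. At a cherry, the single
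real measurement $\Ac(T)_\nu$ forces a complex number to be small.

\begin{lemma}\label{l:cherry}
If $\nu$ is a cherry, then
\[
\norm{P_{\nu+}x_\nu}^2=1+O(t^2),\qquad e_\nu P_{\nu+}x_\nu=O(t).
\]
\end{lemma}

\noindent{\bf Proof of Lemma \ref{l:cherry}}

We omit the index $\nu$ on $x_\nu$, $y_\nu$ and $e_\nu$. Write $Y=xx^*-yy^*$ in
four blocks $Y_{jl}$ according to the two halves of $\C^{d_\nu}$. Both children
are silent, so \eqref{eq:bounds} gives
\[
Y_{11}+Y_{22}\pm(Y_{12}+Y_{21})=O(t^2)
\]
for both signs. Also $\norm{Y_{22}}\leq t^2$ by \eqref{eq:active}. Hence
$Y_{11}$ and $Y_{12}+Y_{21}$ are $O(t^2)$, and
\[
Y=Y^0+O(t^2),\qquad
Y^0=\begin{bmatrix}0&iK\\-iK&0\end{bmatrix},\qquad
K=\frac{Y_{12}-Y_{21}}{2i}=K^* .
\]
The singular values of $Y^0$ are those of $K$, each taken twice, while $Y$ has
norm one and rank two. It follows that $K=\kappa\xi\xi^*+O(t^2)$ for a unit
vector $\xi$ and a real number $\kappa$ with $1/2\leq|\kappa|\leq2$.

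A direct computation gives $(e,ie)Y^0(e,ie)^*=2eKe^*$. On the other hand,
$|h_\nu Yh_\nu^*|\leq t^6$ by \eqref{eq:rel}. Thus $eKe^*=O(t^2)$. This implies
$|e\xi|^2=O(t^2)$, and so $eK=O(t)$.

Write $x=(x_1,x_2)$. From $Yx=x$ we obtain
\[
x_1=iKx_2+O(t^2),\qquad x_2=-iKx_1+O(t^2).
\]
Hence $e(x_1+x_2)=O(t)$. Since $x_1^*Kx_1$ is real, we also have
$\operatorname{Re}(x_1^*x_2)=O(t^2)$, so $\norm{x_1+x_2}^2=1+O(t^2)$. As
$P_{\nu+}x=x_1+x_2$, the lemma follows. \hfill$\Box$

\medskip

We now pass from approximate equations to exact ones. A {\em pattern} $\Pc$ is
an assignment of the labels active, silent and collapsed such that $o$ is
active, the labelled nodes are exactly the children of active vertices, labelled
leaves are silent, and the first root is not silent. Cherries of a pattern are
defined as before.

Let $\Sigma_\Pc$ be the set of all $p\in\R^N$ for which some $T\in\Soneone$
satisfies the following conditions. In them, $\mu$ denotes the parent of $\nu$.
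\begin{enumerate}
\item[(E0)] $T_\nu$ has rank two at every active vertex, including $o$.
\item[(E1)] $G_\nu T_\mu G_\nu^*=0$ at every silent node.
\item[(E2)] $\Pi_\nu G_\nu T_\mu=0$ at every collapsed node.
\item[(E3)] $h_\nu T_\nu h_\nu^*=0$ at every active node that is not a cherry.
\item[(E4)] $G_{\nu+}T_\nu\neq0$ and $e_\nu G_{\nu+}T_\nu=0$ at every cherry.
\end{enumerate}
For fixed $t$ this is a semialgebraic set.

\begin{prop}\label{p:near}
Assume that $\norm{p}\leq14n^2$ and that \eqref{eq:approx} has a solution
$T\in\Soneone$. Then $\dist(p,\Sigma_\Pc)\lesssim t$ for some pattern $\Pc$.
\end{prop}

\noindent{\bf Proof of Proposition \ref{p:near}}

By Lemma \ref{l:active}, the labels determined by $T$ form a pattern and (E0)
holds. We keep $T$ and modify $p$. We change $X_\nu$ only at silent and collapsed
nodes. Therefore $L_\nu$ and $T_\nu$ do not change at active vertices, and (E0)
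persists.

Let $\nu$ be silent. By \eqref{eq:dist} there is $\omega$ with $|\omega|=1$ such
that $v=x_\mu-\omega y_\mu$ satisfies $\norm{G_\nu v}\leq\sqrt2\,t^3$. Note that
$\norm{v}\geq1$. Replace $G_\nu$ by $G_\nu-G_\nu vv^*/\norm{v}^2$. This achieves
(E1) and changes $X_\nu$ by $O(t)$.

Let $\nu$ be collapsed, and let $Q$ be the orthogonal projection onto
$\ran T_\mu$. Then $\norm{\Pi_\nu G_\nu Q}\leq t^3/\norm{y_\mu}\lesssim t^3$.
Replace $G_\nu$ by $G_\nu-\Pi_\nu G_\nu Q$. This achieves (E2) and changes
$X_\nu$ by $O(t)$.

Let $\nu$ be an active node that is not a cherry. By \eqref{eq:rel},
$|h_\nu T_\nu h_\nu^*|\leq t^6\norm{T_\nu}$. The argument used for silent nodes,
applied to $h_\nu$ and $T_\nu$, achieves (E3) by a change of $O(t)$ in $g_\nu$.

Finally, let $\nu$ be a cherry. Its child $\nu+$ is silent, and the matrix
$G_{\nu+}$ has already been replaced by some $G'=P_{\nu+}+O(t^2)$ with
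$G'x_\nu=\omega G'y_\nu$. Thus the range of $G'T_\nu$ is spanned by
$\xi=G'x_\nu$. Lemma \ref{l:cherry} gives $\norm{\xi}\geq1/2$ and
$e_\nu\xi=O(t)$. Replace $e_\nu$ by $e_\nu-(e_\nu\xi)\xi^*/\norm{\xi}^2$. This
achieves (E4) and affects no other condition.

Each block of $p$ has moved by $O(t)$, and there are at most $3m$ blocks.
\hfill$\Box$

\subsection{Analysis of the sets $\Sigma_\Pc$}

Call a node {\em special} if it is collapsed or is a cherry. Let $c(\Pc)$ be the
number of special nodes of $\Pc$.

\begin{lemma}\label{l:sigma}
Let $\Pc$ be a pattern, and put $c=c(\Pc)$.
\begin{enumerate}
\item We have $c\geq1$, and at most $(2m)^c$ patterns have this value of $c$.
\item The dimension of $\Sigma_\Pc$ is at most $N-c$.
\item If $E\subset\R^N$ is an affine subspace of dimension $l\geq1$, then
$\Sigma_\Pc\cap E$ has at most $n^{C(l+ck)}$ connected components.
\end{enumerate}
\end{lemma}

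\noindent{\bf Proof of Lemma \ref{l:sigma}}

(1) The subtree of an active node contains a special node, because a deepest
active node in it either is a cherry or has a collapsed child. The first root is
active or collapsed, so $c\geq1$. It also follows that the active nodes are
exactly the cherries and the proper ancestors of special nodes. Hence a pattern
is determined by its special nodes and their two possible types.

We record one more consequence. There are at most $ck$ active nodes, and hence
at most $r+2ck$ silent nodes. Since $r\leq k+2\leq3k$, the number $q$ of
conditions of types (E1) and (E3) satisfies
\begin{equation}\label{eq:q}
q\leq6ck .
\end{equation}

(2) Write $T=xx^*-yy^*$ and $z=[x\ y]$. Condition (E0) says that $L_\nu z$ has
rank two at active vertices. In that case $\ran T_\nu=\ran L_\nu z$, and the
other conditions take the form
\begin{equation}\label{eq:linear}
\begin{array}{ll}
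\text{(E1)}&G_\nu L_\mu(x-\omega_\nu y)=0\text{ for some }|\omega_\nu|=1,\\[2pt]
\text{(E2)}&\Pi_\nu G_\nu L_\mu z=0,\\[2pt]
\text{(E3)}&h_\nu L_\nu(x-\omega_\nu y)=0\text{ for some }|\omega_\nu|=1,\\[2pt]
\text{(E4)}&G_{\nu+}L_\nu z\neq0,\quad e_\nu G_{\nu+}L_\nu z=0 .
\end{array}
\end{equation}

Fix $T$. Choose the blocks of $p$ one at a time: first the $X_\nu$ in order of
increasing depth, then the $e_\nu$, then the $g_\nu$. Provided the earlier blocks
satisfy (E0) and the nonvanishing condition in (E4), the equations restrict the
current block as follows.
\begin{itemize}
\item (E1) confines $X_\nu$ to a one-parameter union of affine subspaces of real
codimension $2d_\nu$. This union has codimension at least $2d_\nu-1$.
\item (E2) imposes $d_\nu$ independent complex equations on $X_\nu$, so it has
codimension $2d_\nu$.
\item (E3) restricts $g_\nu$ to a set of codimension at least $1$.
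\item (E4) imposes a nontrivial complex equation on $e_\nu$, so it has
codimension at least $2$.
\end{itemize}
The $m$ nodes are partitioned into the active nodes and the subtrees of the
silent and collapsed nodes. Such a subtree has $2d_\nu-1$ nodes. The numbers in
the list therefore add up to $m+c$, and the admissible $p$ for a fixed $T$ form
a set of dimension at most $N-m-c$.

The conditions are invariant under positive scaling of $T$, so we may let $T$
range over a semialgebraic set of dimension $4n-5$. Since $m\geq4n-5$,
\[
\dim\Sigma_\Pc\leq N-m-c+4n-5\leq N-c .
\]

(3) We eliminate $z$ by linear algebra and keep only the $q$ phases
$\omega=(\omega_\nu)$. The equations in \eqref{eq:linear} form a complex linear
system $B(p,\omega)z=0$ in $z\in\C^{2n}$. The entries of $B$ are polynomials of
degree at most $k+2$ in the real coordinates of $(p,\omega)$.

In addition there are at most $2m+1$ open conditions, coming from (E0) and (E4).
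Each has the form $\Psi(p,z)\neq0$, where $\Psi$ is a vector of polynomials of
degree at most two in $z$ and at most $Ck$ in $p$. For (E0), the entries of
$\Psi$ are the $2\times2$ minors of $L_\nu z$. A complex vector space is not a
finite union of proper algebraic subsets. So the open conditions can be met
simultaneously on $\ker B$ if and only if no $\Psi(p,\cdot)$ vanishes
identically on $\ker B$.

Define polynomials $\gamma_j$ and $Q_j$ in $(p,\omega)$ by
\[
\det(sI+B^*B)=\sum_{j=0}^{2n}\gamma_js^j,\qquad
\adj(sI+B^*B)=\sum_{j=1}^{2n}Q_js^{j-1}.
\]
Diagonalizing $B^*B$ shows that $\dim\ker B=j\geq1$ exactly when
\[
\gamma_0=\cdots=\gamma_{j-1}=0,\qquad\gamma_j\neq0,
\]
and that $Q_j$ is then $\gamma_j$ times the orthogonal projection onto $\ker B$.
Let $\psi_j(p,\omega)$ be the sum of the squared moduli of the coefficients of
the polynomial map $w\mapsto\Psi(p,Q_jw)$. When $\dim\ker B=j$, the map
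$\Psi(p,\cdot)$ is not identically zero on $\ker B$ if and only if
$\psi_j(p,\omega)\neq0$.

Thus, for $(p,\omega)\in E\times\C^q$, the solvability of (E0)--(E4) with the
phases $\omega$ depends only on the signs of the polynomials $|\omega_\nu|^2-1$,
$\gamma_j$ and $\psi_j$. There are at most $Cn^2$ of these. They have degree at
most $Cnk$, and they involve $l+2q$ real variables. By Theorem \ref{t:bpr} and
\eqref{eq:q}, the set of solvable pairs $(p,\omega)$ has at most $n^{C(l+ck)}$
connected components. Its projection to $E$ is $\Sigma_\Pc\cap E$, and a
projection cannot increase the number of components. \hfill$\Box$

\medskip

The last lemma converts these bounds into a probability estimate. Counting
components of affine slices is Vitushkin's method \cite{YC04,FY13}; see also
\cite{BL23} for tubes around algebraic sets. We give the proof because we need a
version without factors exponential in $N$. For this reason it uses a simplex in
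place of a cube.

\begin{lemma}\label{l:tube}
Let $\Sigma\subset\R^N$ be semialgebraic of dimension at most $N-c$, where
$c\geq1$. Assume that, for $c\leq l\leq N$, its intersection with every
$l$-dimensional affine subspace has at most $b_l$ connected components. If $p$
is a standard Gaussian vector in $\R^N$ and $\rho>0$, then
\[
\PP\{\dist(p,\Sigma)<\rho\}\leq\sum_{l=c}^N\binom{N+1}{l+1}b_l\,(3N\rho)^l .
\]
\end{lemma}

\noindent{\bf Proof of Lemma \ref{l:tube}}

The simplex
\[
\Delta=\Big\{v\in\R^N:\ v_j\geq-\rho\text{ for all }j,\quad
\sum_jv_j\leq N\rho\Big\}
\]
contains the ball of radius $\rho$ about the origin, and its edges have length
at most $3N\rho$. If $\dist(p,\Sigma)<\rho$, choose a face $F$ of $\Delta$ of
least dimension such that $p+F$ meets $\Sigma$. Then $\Sigma$ misses the
relative boundary of $p+F$. Hence $p+F$ contains a whole connected component of
$\Sigma\cap(p+\aff F)$. We bound the probability of this event for a fixed face
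$F$ of dimension $l$.

If $l<c$, the event implies $p\in\Sigma-F$. This semialgebraic set has dimension
less than $N$, so the probability is zero.

If $l\geq c$, let $V$ be the linear subspace parallel to $F$. Write $p=p'+p''$
with $p'\in V$ and $p''\perp V$, and condition on $p''$. The affine subspace
$p+\aff F=p''+\aff F$ is then fixed. Choose a point $\sigma$ in each of the at
most $b_l$ components of its intersection with $\Sigma$. The event forces
$p'\in\sigma-p''-F$ for one of these points. Each such subset of $V$ has volume
at most $(3N\rho)^l$, and the density of $p'$ is at most one. The probability is
therefore at most $b_l(3N\rho)^l$.

Since $\Delta$ has $\binom{N+1}{l+1}$ faces of dimension $l$, the lemma follows.
\hfill$\Box$

\subsection{Proof of Theorem \ref{t:main}\label{sub:proof}}

Let $p$ be a standard Gaussian vector in $\R^N$. By Markov's inequality and
$N\leq44n^3$,
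\[
\PP\{\norm{p}>14n^2\}\leq\frac1{4n}.
\]
Suppose that $\norm{p}\leq14n^2$ and that \eqref{eq:approx} has a solution. By
Proposition \ref{p:near}, $\dist(p,\Sigma_\Pc)<n^Ct$ for some pattern $\Pc$. By
Lemmas \ref{l:sigma} and \ref{l:tube}, this has probability at most
\[
\sum_{c\geq1}(2m)^c\sum_{l=c}^N\binom{N+1}{l+1}n^{C(l+ck)}(3Nn^Ct)^l
\leq\sum_{l\geq1}l\,\big(n^{C_1k}t\big)^l ,
\]
where $C_1$ is an absolute constant. Here we used $1\leq c\leq l$, $k\geq1$ and
$N\lesssim1$. Choose
\[
t=n^{-C_2k},\qquad C_2=\max(C_0,\,C_1+4).
\]
The last sum is then at most $2n^{-4}\leq1/(4n)$.

Hence, with probability at least $1-1/n$, we have $\norm{p}\leq14n^2$ and
\eqref{eq:approx} has no solution. In that case the vectors \eqref{eq:frame}
satisfy
\begin{equation}\label{eq:raw}
\norm{\Ac(T)}\geq t^{28k+6}\norm{T}\qquad\text{for all }T\in\Soneone .
\end{equation}
Since $k\leq\log_2(2n)$, we have
$t^{28k+6}=n^{-C_2k(28k+6)}\geq e^{-C\log^3n}$.

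It remains to normalize. Let $W=\sum_\nu f_\nu f_\nu^*$. This matrix is
invertible, by \eqref{eq:raw} applied to $T=xx^*$, and $\norm{W}\lesssim1$ by
\eqref{eq:bounds}. The vectors $\tilde f_\nu=W^{-1/2}f_\nu$ form a Parseval
frame, whose measurement map is $\tilde\Ac(T)=\Ac(W^{-1/2}TW^{-1/2})$. For
$T\in\Soneone$,
\[
\norm{\tilde\Ac(T)}\geq t^{28k+6}\,\frac{\norm{T}}{\norm{W}}
\geq t^{28k+6}\,\frac{\norm{T}_1}{2\norm{W}}
\geq e^{-C\log^3n}\norm{T}_1 .
\]
This is the lower bound in \eqref{eq:main}. For the upper bound, put
$|T|=(T^2)^{1/2}$. The Parseval property gives
\[
\norm{\tilde\Ac(T)}\leq\sum_\nu|\tilde f_\nu^*T\tilde f_\nu|
\leq\sum_\nu\tilde f_\nu^*|T|\tilde f_\nu=\norm{T}_1 .
\]
The proof is complete. \hfill$\Box$

\section{Performance Bounds on Reconstruction Algorithms\label{sec4}}

We first give the consequences of Theorem \ref{t:main} for noisy data. We then
show that some loss in the dimension is necessary.

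\subsection{Lipschitz bounds and noise}

Let $\beta(x)=(|\ip{x}{f_j}|)_{j=1}^m$ denote the vector of magnitudes.

\begin{corollary}\label{c:noise}
The frames of Theorem \ref{t:main} have the following properties, with an
absolute constant $C$.
\begin{enumerate}
\item For all $x,y\in\C^n$,
\[
e^{-C\log^3n}\,d(x,y)\leq\norm{\beta(x)-\beta(y)}\leq d(x,y).
\]
\item Let $b=\alpha(x)+\eta$, where $\eta\in\R^m$ is arbitrary. Assume
$\norm{b-\alpha(\hat x)}\leq\norm{\eta}$, as is the case for a least-squares
solution $\hat x$. Then
\[
\norm{\hat x\hat x^*-xx^*}_1\leq e^{C\log^3n}\norm{\eta}.
\]
\end{enumerate}
\end{corollary}

\noindent{\bf Proof}

(1) The upper bound follows from the triangle inequality and the Parseval
property. For the lower bound, $\norm{f_j}\leq1$ gives
\[
\norm{\alpha(x)-\alpha(y)}\leq(\norm{x}+\norm{y})\norm{\beta(x)-\beta(y)}.
\]
By \eqref{eq:nuc},
$\norm{xx^*-yy^*}_1\geq d(x,y)(\norm{x}+\norm{y})/\sqrt2$. Now apply
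\eqref{eq:main}.

(2) We have $\norm{\alpha(\hat x)-\alpha(x)}\leq2\norm{\eta}$, and
\eqref{eq:main} applies again. \hfill$\Box$

\begin{remark}
The conjecture of \cite{BW15} would imply that, for real frames of $2n-1$
vectors of norm at most one, the lower Lipschitz bound of $\beta$ decays
exponentially in $n$. Part (1) disproves the corresponding statement for complex
frames of $4n-4$ vectors, including in the dimensions where $4n-4$ is the exact
minimum. It makes no claim about the real conjecture.
\end{remark}

\begin{remark}
Suppose the noise is white and Gaussian with variance $\sigma^2$, and the phase
is fixed by $\ip{x}{z_0}>0$ for a unit vector $z_0$. By
\cite[Section 4.2]{Bal16}, the Cramer-Rao bound for the mean-square error is at
most $(2n-1)\sigma^2/(4a_0|\ip{x}{z_0}|^2)$. For our frames it is therefore at
most $e^{C\log^3n}\sigma^2/|\ip{x}{z_0}|^2$.
\end{remark}

\subsection{A lower bound for the condition number}

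\begin{prop}\label{p:lower}
Every injective frame for $\C^n$ with $m\leq4n$ vectors satisfies
$B_0/A_0\geq\sqrt{n/8}$.
\end{prop}

\noindent{\bf Proof}

Taking $y=0$ and $x$ parallel to $f_j$ in \eqref{eq:lip} gives
$\norm{f_j}^2\leq B_0$. Now take $y=0$ and average over $x$ on the unit sphere.
The mean of $|\ip{x}{f}|^4$ is $2\norm{f}^4/(n(n+1))$, so
\[
A_0^2\leq\frac{2}{n(n+1)}\sum_{j=1}^m\norm{f_j}^4\leq\frac8nB_0^2 .
\]
\hfill$\Box$

\section{Conclusions\label{sec5}}

Among frames of $4n-4$ vectors in $\C^n$, the smallest condition number
satisfies
\[
\sqrt{n/8}\ \leq\ \inf\frac{B_0}{A_0}\ \leq\ \exp(C\log^3n).
\]
Thus critical redundancy does not force exponential instability in the complex
case. The natural remaining question is whether the infimum is bounded by a
power of $n$, and our proof falls short of this. It loses a fixed power of $t$
at each of about $\log_2n$ levels, and $t$ is as small as $n^{-C\log n}$ because
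each special node must pay for the phases of all its ancestors. We also do not
know an efficient algorithm that attains the error bound of Corollary
\ref{c:noise} for these frames.

\end{document}
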